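\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Talpha}{Theorem}
\renewcommand{\theTalpha}{\Alph{Talpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{H^\infty}
\newcommand{\In}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Connected components of the set of inner functions]{Connected components of the set of inner functions and extremal solutions of Nevanlinna-Pick problems.}
\author{Claude}
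\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected components of the set of inner functions, in the uniform norm, are determined. Two inner functions $I$ and $J$ lie in the same component if and only if their moduli tend to one along the same sequences and $J/I$ has a bounded logarithm on some set $\{|I|>r\}$. The components are path connected, and functions in different components are at distance exactly $2$. The same condition describes the components of the set of bounded analytic functions which are bounded below on the circle. This identifies all the inner functions that can be reached from a Blaschke product by repeatedly passing to an extremal solution of a scaled Nevanlinna-Pick problem.
\end{abstract}

\maketitle

\section{Introduction.}

\noindent Write $\Hi$ for the algebra of bounded analytic functions on the unit disc $\D$. A function in $\Hi$ is inner if it has modulus one a.e. on $\partial\D$. The Nevanlinna-Pick problem with distinct nodes $z_n$ and values $w_n$ asks for
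\begin{equation}\label{NP}
 f\in\Hi\text{ with }\|f\|_\infty\le1\text{ and }f(z_n)=w_n\text{ for all }n.
\end{equation}
If there is more than one solution, Nevanlinna \cite{Nev} wrote them all in the form $(P-Q\varphi)/(R-S\varphi)$, where $\varphi$ runs over the closed unit ball of $\Hi$. He proved that the extremal solutions, given by unimodular constants $\varphi$, are inner. One calls (\ref{NP}) scaled when some solution has norm less than one.

Let $\Pi$ be the Blaschke product vanishing at the nodes. Monreal Gal\'an and Nicolau \cite{MN} asked which properties of $\Pi$ pass to the extremal solutions. Building on work of Stray \cite{Str}, they showed that in scaled problems this happens for two properties: having derivative in a Hardy space $H^\alpha$, and being an exponential Blaschke product. They also obtained a result on weighted Blaschke conditions.

The general question is topological. Consider the open subset of $\Hi$
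$$\F=\{Ih\,:\,I\text{ inner},\ h\text{ invertible in }\Hi\},$$
which consists of the functions bounded below on $\partial\D$. An inner function $J$ is an extremal solution of a scaled problem with nodes $\{z_n\}$ exactly when $\|J-\Pi h\|_\infty<1$ for some invertible $h$ (see Section 5), and then the segment from $J$ to $\Pi h$ lies in $\F$. Thus, to find all the inherited properties one has to describe the components of $\F$.

\bigskip

\noindent The same question for the set $\In$ of inner functions, with the norm of $\Hi$, goes back to the seventies. Herrero \cite{Her} proved that if $I$ and $J$ are in the same component, then the change of the argument of $J/I$ on arcs of analyticity is uniformly bounded. Nestoridis showed that $I$ and $zI$ are in the same component when $I=\exp((z+1)/(z-1))$ \cite{Ne1}, but not when $I$ is in a class containing the thin Blaschke products \cite{Ne2}. See also \cite{XH}.

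The closest earlier work is that of Nicolau and Su\'arez \cite{NS}. Call $X\subset\D$ a Carleson sequence if $\sum_{x\in X}(1-|x|)\delta_x$ is a Carleson measure; repetitions and finite or empty sequences are allowed. Let $b_X$ be the Blaschke product with zeros $X$. Nicolau and Su\'arez described the components of the set of functions $b_Xh$, with $X$ Carleson and $h$ invertible, and proved the following result.

\begin{Talpha}\label{NS}
Every component of $\F$ contains a function $b_Xh$, where $X$ is a Carleson sequence and $h$ is invertible in $\Hi$.
\end{Talpha}

\noindent To our knowledge, the components of $\In$ and of $\F$ had not been described, and it was not known whether $\In$ is locally connected. These questions are answered here.

Let $I_f$ be the inner factor of $f\in\F$, and let $D_f$ be the Douglas algebra generated in $L^\infty=L^\infty(\partial\D)$ by $\Hi$ and $\ov{I_f}$. Write $f\asymp g$ if $|I_f|$ and $|I_g|$ tend to one along the same sequences in $\D$.

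\begin{thm}\label{main}
For nonconstant inner functions $I$ and $J$ the following conditions are equivalent.
\begin{enumerate}[\bf (a)]
\item $I$ and $J$ belong to the same connected component of $\In$.
\item $I$ and $J$ are joined by a norm continuous path of inner functions.
\item $I\asymp J$ and, for some $0<r<1$, the quotient $J/I$ has a bounded analytic logarithm on $\{z\in\D:|I(z)|>r\}$.
\item $D_I=D_J$ and $J\ov I=e^k$ for some $k\in D_I$.
\end{enumerate}
\end{thm}

\noindent For finite Blaschke products, \textbf{(c)} says that the degrees are equal. The next result shows that the components are as far apart as possible, and it settles the question studied by Nestoridis for every inner function.

\begin{cor}\label{cor1}
Let $I$ and $J$ be nonconstant inner functions.
\begin{enumerate}[\bf (a)]
\item If $\|I-J\|_\infty<2$, then $I$ and $J$ are joined by a path in $\In$.
\item $I$ and $zI$ are in the same component of $\In$ if and only if there is $\xi\in\partial\D$ with $\sup_{0\le r<1}|I(r\xi)|<1$.
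\end{enumerate}
\end{cor}

\noindent The components of $\F$ have the same description.

\begin{thm}\label{thmF}
Two noninvertible functions $f,g\in\F$ belong to the same component of $\F$ if and only if $f\asymp g$ and $g/f$ has a bounded analytic logarithm on $\{|I_f|>r\}$ for some $0<r<1$.
\end{thm}

\noindent In particular, inner functions which can be joined in $\F$ can be joined in $\In$. To return to (\ref{NP}), say that $J$ descends from $\Pi$ if there are inner functions $\Pi=\Pi_0,\Pi_1,\dots,\Pi_n=J$ such that, for each $j<n$, $\Pi_j$ is a Blaschke product with simple zeros and $\Pi_{j+1}$ is an extremal solution of a scaled problem whose nodes are these zeros.

\begin{cor}\label{cor2}
Let $\Pi$ be a nonconstant Blaschke product with simple zeros. An inner function $J$ descends from $\Pi$ if and only if $J\asymp\Pi$ and there are an invertible $h\in\Hi$ and $0<r<1$ such that $hJ/\Pi$ has a bounded analytic logarithm on $\{|\Pi|>r\}$.
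\end{cor}

\noindent Theorem \ref{thmF} is proved in Section 2. The logarithm is encoded by a system of arcs, and zeros are moved along them. The arcs may form long chains, so one first solves a scaled Nevanlinna-Pick problem to place zeros along these chains. Section 3 shows that an inner function can be perturbed so as to have a prescribed modulus on the circle, and deduces that $\In$ is locally path connected. Section 4 turns a path $f_t$ in $\F$ into a path in $\In$ by replacing $t$ with a slowly oscillating analytic function, an idea modelled on convex integration \cite{Gro}. The corollaries are proved in Section 5.

\bigskip

\noindent Normalized length on $\partial\D$ is denoted by $m$ and area by $A$. The Poisson integral of $u$ is $\Po[u]$, its conjugate function is $\tilde u$, and $H^1_0=zH^1$. We put $\varphi_\zeta(z)=(\zeta-z)/(1-\ov\zeta z)$ and $\Gamma(z,\zeta)=1-|\varphi_\zeta(z)|^2$. Constants $C$ may change from line to line. Standard facts on $\Hi$ are taken from \cite{Gar}.

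\section{Proof of Theorem \ref{thmF}.}

\noindent The algebra $D_f$ is the closure of $\bigcup_nf^{-n}\Hi$. So, for inner $I$ and $J$, the relation $\ov J\in D_I$ means that $\dist(I^n,J\Hi)\to0$. Since $\|I^n-Jh\|_\infty\le\delta$ gives $(1+\delta)|J|\ge|I|^n-\delta$ on $\D$, one has
\begin{equation}\label{douglas}
 D_f=D_g\quad\Longrightarrow\quad f\asymp g.
\end{equation}

A path $f_t$, $0\le t\le1$, in $\F$ can be written uniquely as $f_t=f_0e^{k_t}$, where $k_t$ is continuous in $L^\infty$ and $k_0=0$. We call $k_1$ the \emph{increment} of the path. It does not change if the path is multiplied by a fixed function of $\F$. A function $k\in L^\infty$ is \emph{admissible} for $(f,g)$ if $f\asymp g$ and
$$\frac{g(z)}{f(z)}\,e^{-\Po[k](z)}\to1\quad\text{as }|I_f(z)|\to1.$$
In this case $g=fe^k$ a.e. on $\partial\D$, and $-k$ is admissible for $(g,f)$. The sum of admissible functions for $(f_1,f_2)$ and $(f_2,f_3)$ is admissible for $(f_1,f_3)$.

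\begin{lma}\label{adm}
\textbf{(i)} If $f\asymp g$, the admissible functions are exactly the radial limits of the bounded analytic logarithms of $g/f$ on the sets $\{|I_f|>r\}$.

\textbf{(ii)} If a path in $\F$ joins $f$ to $g$, then $D_f=D_g$, and its increment is admissible and belongs to $D_f$.
\end{lma}

\begin{proof}
If $k$ is admissible, then $\Po[k]+\Log(ge^{-\Po[k]}/f)$ is a bounded continuous, hence analytic, logarithm when $r$ is close to $1$. Conversely, a bounded logarithm $L$ has a radial limit $k$ a.e., because $e^L$ does. For $M>2\sup|L|$, the function
$$\left(|L-\Po[k]|-M\frac{\log|I_f|}{\log r}\right)^+,$$
extended by zero, is bounded and subharmonic in $\D$, with radial limits zero a.e. So it vanishes, and $k$ is admissible.

For \textbf{(ii)} it suffices to treat a short piece of the path, on which $\|f_t/f-1\|_{L^\infty}<1/2$. Geometric series give $1/g\in D_f$ and $1/f\in D_g$. Moreover $g/f=1+a/I_f$ with $a\in\Hi$, $\|a\|_\infty<1/2$. The increment $\Log(1+a/I_f)$ is in $D_f$, and it is bounded and analytic on $\{|I_f|>3/4\}$.
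\end{proof}

\noindent As $\F$ is open, Theorem \ref{thmF} follows from Lemma \ref{adm} and the next result.

\begin{prop}\label{realize}
Let $f,g\in\F$ be noninvertible. Every admissible function for $(f,g)$ is the increment of a path in $\F$ from $f$ to $g$.
\end{prop}

\noindent Two known theorems will be used. Cover $\D$ by the usual closed dyadic Whitney squares, and call a family of them Carleson if their centers form a Carleson sequence. The first theorem is Carleson's contour construction (\cite{Ca1}, \cite[Ch. VIII, \S5]{Gar}). The family in the statement consists of the squares meeting the contour, which is made of edges of a fixed refinement of the Whitney grid.

\begin{Talpha}\label{contour}
For each $0<\delta<1$ there is $\eps>0$ with the following property. If $F\in\Hi$ and $\|F\|_\infty\le1$, there is a Carleson family of squares such that no component of the union of the other squares meets both $\{|F|\le\eps\}$ and $\{|F|\ge\delta\}$.
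\end{Talpha}

\noindent The second is due to Marcus, Spielman and Srivastava. It is \cite[Theorem 1.4]{MSS}, after rescaling and adding deterministic vectors.

\begin{Talpha}\label{MSS}
Let $e_1,\dots,e_n$ be independent random unit vectors in a Hilbert space, each taking finitely many values. If $\|\sum\E\,e_j\otimes e_j\|\le\alpha$, then $\|\sum e_j\otimes e_j\|\le(1+\sqrt\alpha)^2$ with positive probability.
\end{Talpha}

\noindent A \emph{flow} is a sequence of oriented arcs $\gamma_n\subset\D$ of uniformly bounded hyperbolic length whose initial points form a Carleson sequence. Given Carleson sequences $X$ and $Y$, it goes \emph{from $X$ to $Y$} if, counting multiplicities, $X$ together with the end points equals $Y$ together with the initial points. A function $k\in L^\infty$ \emph{represents} the flow if for every polynomial $G$
\begin{equation}\label{flow}
 \frac1{2\pi i}\int_{\partial\D}kG\,dz=-\sum_n\int_{\gamma_n}G\,dz.
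\end{equation}
The total length of the arcs is finite, so the series converges absolutely. Two functions representing the same flow differ by an element of $\Hi$.

\begin{lma}\label{cuts}
Let $c$ be a nonconstant inner function, $k\in L^\infty$ and $\Phi=hb_Y/b_X$, where $X,Y$ are Carleson sequences and $h$ is invertible. Suppose that $|b_X|$, $|b_Y|$ and $\Phi e^{-\Po[k]}$ tend to $1$ as $|c(z)|\to1$. Then $k$ represents a flow from $X$ to $Y$ on which $\sup|c|<1$.
\end{lma}

\begin{proof}
Put $u=\Im\Po[k]$. Call bad the squares within hyperbolic distance $1$ of $X\cup Y$. On the other squares $|b_X|$ and $|hb_Y|$ are bounded below. Let $F$ be any of the functions $b_X$, $hb_Y$, $e^{u+i\tilde u}$. Apply Theorem \ref{contour}, after normalization, to $F-\lambda$ for all $\lambda$ in a sufficiently fine finite net of the range of $F$, and call the resulting squares bad too. The bad squares form a Carleson family, and the three functions have oscillation as small as we wish on each component of the union of the good squares. So on each component $\Phi$ has a continuous logarithm $L$ with $|\Im L-u|\le\pi+1$.

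From the interior of each bad square remove the radial segments that join the points of $X\cup Y$ in the square to its outer side. On each remaining piece choose a logarithm $L$ of $\Phi$ with $|\Im L-u|\le\pi$ at one point. In a fixed hyperbolic neighborhood of a square, $\Phi$ is a product of boundedly many Blaschke factors or their reciprocals and a function bounded above and below. Hence $\Im L$ is uniformly bounded.

The sides and slits of each bad square split into boundedly many arcs, and across each arc $L$ jumps by $\pm2\pi in$ for a bounded integer $n\ge0$. Take $n$ copies of the arc, oriented with the larger values of $\Im L$ on the left. The argument principle at each vertex shows that this is a flow from $X$ to $Y$.

If $|c|$ is close to $1$ at a point of a square, then by Schwarz's lemma it is so on the whole square. Such a square has no slits, and our normalizations force $L=\Po[k]+\Log(\Phi e^{-\Po[k]})$ on it. Therefore $\sup|c|<1$ on the flow, and $L(r\xi)\to k(\xi)$ a.e. The convergence also holds in $L^1$, because $\Im L$ is bounded and $\log|b(r\xi)|\to0$ in $L^1$ for any Blaschke product $b$. Apply Cauchy's theorem to $LG$ on the part of each piece lying in $|z|<r$, add up, and let $r\to1$. This gives (\ref{flow}).
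\end{proof}

\noindent The next lemma is essentially contained in \cite[Section 2]{NS}. A proof is included because the increment is needed.

\begin{lma}\label{match}
Let $X$ and $Y$ be the sequences of initial and end points of the arcs of a flow. There is a path in $\F$ from $b_X$ to some $b_Yh$, with $h$ invertible, whose increment represents the flow.
\end{lma}

\begin{proof}
Splitting the flow into finitely many parts, one may assume that the arcs are at mutual hyperbolic distance at least $1$. Any choice of one point from each arc is then an interpolating sequence, with uniform constants. Subdividing, one may also assume that the arcs are as short as we wish. So there is $u\in\Hi$ of small norm with $u=b_X$ on $Y$. By Rouch\'e's theorem, $F_t=b_X-tu$ has one zero $z_n(t)$ in a small hyperbolic disc around each point of $X$, and it is bounded below outside these discs. Thus $F_t$ is an interpolating Blaschke product times an invertible function, and $F_1=b_Yh$. Writing $F_t=F_0e^{k_t}$, the residue formula for interpolating Blaschke products gives
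$$\frac d{dt}\frac1{2\pi i}\int_{\partial\D}k_tG\,dz=-\sum_n\frac{uG}{F_t'}(z_n(t))=-\sum_nG(z_n(t))\,z_n'(t).$$
Integration in $t$ yields (\ref{flow}).
\end{proof}

\noindent Call a sequence $W$ \emph{$\eps$-sparse} if $\sum_{w'\ne w}\Gamma(w,w')\le\eps$ for all $w\in W$, the sum being over the other terms of $W$. By Earl's estimate \cite{Ear}, the interpolation constant of such a sequence tends to $1$ as $\eps\to0$. Hence for each $r<1$ there is $0<\eps(r)<1$ with the following property. If $W$ is $\eps(r)$-sparse, $g\in\F$ and $|I_g|\le r$ on $W$, then the Nevanlinna-Pick problem with nodes $W$ and values $I_g(w)$ has a solution $u$ of norm less than one. The path $(I_g-tu)g/I_g$ shows that
\begin{equation}\label{pull}
 g\text{ can be joined in }\F\text{ to a function }b_Wg_1\text{ with }g_1\in\F.
\end{equation}

The passage from flows to bounded displacements in the next proof is familiar in coarse geometry \cite{Why}. Theorem \ref{MSS} is used to select points from blocks as in \cite{BL}.

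\begin{lma}\label{reservoir}
Let $c$ be inner, and consider a flow from $X$ to $Y$ on which $|c|\le r<1$. There is a path in $\F$ starting at $cb_X$ whose increment represents the flow.
\end{lma}

\begin{proof}
At each point, match its copies in $X$ and the arcs ending there with its copies in $Y$ and the arcs starting there. This links the arcs into chains. Closed chains contribute nothing to (\ref{flow}) and are discarded. Any other chain begins at a point of $X$ or has no beginning, and it ends at a point of $Y$ or has no end. A point of $X$ matched with a point of $Y$ counts as a chain without arcs.

Fix a large integer $R$ and cut each chain into blocks of $R$ consecutive arcs, leaving fewer than $R$ arcs over. By the Carleson condition, the normalized Szeg\H o kernels $e_z$ at the initial points of the arcs satisfy $\|\sum e_z\otimes e_z\|\le M<\infty$. Pick one initial point in each block, uniformly and independently. Theorem \ref{MSS} with $\alpha=M/R$ and a diagonal argument give a selection $W$ with
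$$\Big\|\sum_{w\in W}e_w\otimes e_w\Big\|\le(1+\sqrt{M/R})^2.$$
Since $|\langle e_w,e_{w'}\rangle|^2=\Gamma(w,w')$, testing on $e_w$ shows that $W$ is $\eps(r)$-sparse when $R$ is large. By (\ref{pull}) there is a path from $c$ to some $b_Wc_1$. Let $k'$ be its increment.

The points of $W$ cut the chains into pieces of at most $3R$ arcs. These pieces form a flow with the same right hand side in (\ref{flow}), with initial points $X\cup W$ and end points $Y\cup W$. Lemma \ref{match} joins $b_Wb_X$ to some $b_Wb_Yh$, with an increment $k$ that represents the flow. The path
$$cb_X\longrightarrow c_1b_Wb_X\longrightarrow c_1b_Wb_Yh\longrightarrow cb_Yh$$
has increment $k'+k-k'=k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Let $k$ be admissible. By Lemma \ref{adm} one is free to move $f$ and $g$ along paths in $\F$, correcting $k$ by the increments. By Theorem \ref{NS} one may thus assume that $f=b_Xh$. Since $f\asymp g$, one has $r=\sup_X|I_g|<1$. Put $\eps=\eps(r)$.

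There is an $\eps$-sparse subsequence $W$ of $X$ such that
\begin{equation}\label{full}
 \sum_{w\in W}\Gamma(x,w)\ge\eps\quad\text{for all }x\in X.
\end{equation}
Indeed, if $X$ is finite, choose $W$ maximizing $\eps\,\#W-\sum\Gamma(w,w')$, where the sum is over unordered pairs of different terms of $W$. Removing one point shows that $W$ is $\eps$-sparse, and adding one point gives (\ref{full}). If $X$ is infinite, apply this to its initial segments and pass to a limit. Dominated convergence applies because $X$ is a Blaschke sequence.

Let $c=b_W$. By (\ref{full}), $|c|^2\le e^{-\eps}$ on $X$. So $\dist(c^n,b\Hi)\to0$ for each interpolating Blaschke product $b$ dividing $b_X$. As $b_X$ is a finite product of these and $c$ divides $b_X$, one gets $D_c=D_f$, and hence $c\asymp f$.

By (\ref{pull}) and Theorem \ref{NS} one may now assume that $g=cb_Yh_1$, while $f=cb_{X\setminus W}h$. Since $c\asymp f\asymp g$, Lemma \ref{cuts} applies to $\Phi=g/f$. So $k$ represents a flow from $X\setminus W$ to $Y$ on which $\sup|c|<1$. Lemma \ref{reservoir} gives a path starting at $f$ whose increment $k'$ represents the same flow. Then $k-k'\in\Hi$, and continuing by $fe^{k'+t(k-k')}$ one arrives at $fe^k=g$ with total increment $k$.
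\end{proof}

\section{Proof of Theorem \ref{main}: the local part.}

\noindent In this section $\Theta$ is any inner function and all constants are absolute. The basic result is the following. For interpolating Blaschke products, related results go back to Vinogradov (see \cite{Dya}). Subharmonicity is used here much as in Wolff's proof of the corona theorem.

\begin{lma}\label{key}
For every $a\in\Hi$ there is a real $\beta\in L^\infty$ such that $\|\beta\|_\infty\le C\|a\|_\infty$ and $\ov\Theta^2a-\beta\in\ov\Theta\Hi$.
\end{lma}

\begin{proof}
Let $\|a\|_\infty\le1$. It is enough to prove that
\begin{equation}\label{dual}
 \Re\int\ov\Theta aH\,dm\le C\|\Re(\Theta H)\|_1,\qquad H\in H^1_0.
\end{equation}
Indeed, the Hahn-Banach theorem then gives a real $\beta$ with $\|\beta\|_\infty\le C$ and $\Re\int(\ov\Theta^2a-\beta)G\,dm=0$ for all $G\in\Theta H^1_0$, and the annihilator of this complex space is $\ov\Theta\Hi$.

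For complex numbers $w$ and $H$ put
$$v(w)=\left(1+w^2,\,-i(1-w^2),\,2w\right),\qquad U(w,H)=\Re(Hv(w))\in\mathbb R^3.$$
When $|w|=1$ one has $|U|=2\sqrt2\,|\Re(wH)|$. We claim that $|U|$ is smooth and strictly plurisubharmonic for $|w|<1$, $H\ne0$. The complex bilinear form $Q(x,y)=x_1y_1+x_2y_2-x_3y_3$ satisfies
$$Q(v,v)=Q(v,v')=0,\qquad Q(v,U)=\ov H(1-|w|^2)^2\ne0.$$
So $U\neq0$. As $U$ is pluriharmonic, the Levi form of $|U|$ in the direction $(\dot w,\dot H)$ is $\dist(Z,\C U)^2/(4|U|)$, where $Z=\dot Hv+\dot wHv'$. If it vanishes then $Z\in\C U$, and $Q(v,Z)=0$ forces $Z=0$. Since $v$ and $v'$ are independent, $\dot w=\dot H=0$. This proves the claim.

Take a smooth $0\le\chi\le1$ with $\chi=1$ for $|w|\le1/2$ and $\chi=0$ for $|w|\ge3/4$. Take also a smooth $\lambda$ with $\lambda(w)=1/w$ for $|w|\ge1/2$. Consider the function of three complex variables
$$S(w,H,a)=M|U(w,H)|+\chi(w)^2|H||a|^2-c\Re(aH\lambda(w)).$$
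On the compact set $|w|\le3/4$, $|H|=1$, $|a|\le1$, the Levi form of the middle term is at least
$$\chi^2|\dot a|^2-C\chi|\dot a|(|\dot w|+|\dot H|)-C(|\dot w|^2+|\dot H|^2).$$
So for large $M$ the Levi form of the first two terms is at least $\frac12\chi^2|\dot a|^2+|\dot w|^2+|\dot H|^2$ there. The last term is pluriharmonic for $|w|>1/2$. Hence, by homogeneity in $H$, for small $c>0$ the Levi form of $S$ is nonnegative whenever $|w|<1$, $H\ne0$, $|a|\le1$.

Now let $H\in H^1_0$, $H\not\equiv0$. The continuous function $S(\Theta(z),H(z),a(z))$ is subharmonic off the zeros of $H$, hence in $\D$. It vanishes at the origin and is dominated by $C|H|$. So its integral over $\partial\D$ is nonnegative, which is (\ref{dual}).
\end{proof}

\noindent For real $v\in L^\infty$ define
$$\|v\|_\Theta=\inf\{\|a\|_\infty\,:\,a\in\Hi,\ v=\Re(\ov\Theta a)\}\in[0,\infty].$$
Lemma \ref{key}, applied to $ia$, shows that $\|v\|_\Theta\le C\|v\|_{\Theta^2}$. Using this for $\Theta,\Theta^2,\Theta^4,\dots$ one finds an absolute $q\ge1$ with $\|v\|_\Theta\le Cn^q\|v\|_{\Theta^n}$ for all $n\ge1$. Let $\A_\Theta$ be the space of functions $k\in L^\infty$ for which
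$$\|k\|_{\A_\Theta}=\inf\Big\{\sum_{n\ge0}(n+1)^q\|a_n\|_\infty\,:\,k=\sum_{n\ge0}a_n\ov\Theta^n,\ a_n\in\Hi\Big\}$$
is finite. It is a Banach algebra containing $\Hi$, and
\begin{equation}\label{repart}
 \|\Re k\|_\Theta\le C\|k\|_{\A_\Theta}.
\end{equation}
Also, for $f,h\in\Hi$ and $n\ge1$, the expansion $1/f=h\ov\Theta^n\sum_j\ov\Theta^{nj}(\Theta^n-fh)^j$ shows that
\begin{equation}\label{inverse}
 \|\Theta^n-fh\|_\infty\le1/2\quad\Longrightarrow\quad\|1/f\|_{\A_\Theta}\le Cn^q\|h\|_\infty.
\end{equation}

\begin{lma}\label{newton}
There is an absolute $\eps_0>0$ such that, if $\|v\|_\Theta\le\eps_0$, then $|\Theta+a|=e^v$ a.e. on $\partial\D$ for some $a\in\Hi$ with $\|a\|_\infty\le4\|v\|_\Theta$. Consequently, if $f\in\F$ and $\eps=\|\log|f|\|_{I_f}\le\eps_0$, there is an inner function within distance $5\eps$ of $f$.
\end{lma}

\begin{proof}
Let $R(a)=\Log(1+\ov\Theta a)-\ov\Theta a$. Its power series in $\A_\Theta$ begins with the quadratic term. So by (\ref{repart}), if $\eps_0$ is small,
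$$\|\Re(R(a)-R(a'))\|_\Theta\le\tfrac14\|a-a'\|_\infty\quad\text{for }\|a\|_\infty,\|a'\|_\infty\le4\eps_0.$$
Put $a_0=0$. Given $a_j$, let $v_j=v-\log|1+\ov\Theta a_j|$, choose $b_j\in\Hi$ with $\Re(\ov\Theta b_j)=v_j$ and $\|b_j\|_\infty\le2\|v_j\|_\Theta$, and set $a_{j+1}=a_j+b_j$. Then $v_{j+1}=\Re(R(a_j)-R(a_{j+1}))$. By induction $\|v_j\|_\Theta\le2^{-j}\|v\|_\Theta$ and $\|a_j\|_\infty\le4\|v\|_\Theta$, and $a=\lim a_j$ is the required function.

For the last statement take $\Theta=I_f$ and $v=-\log|f|$. Then $(\Theta+a)f/\Theta$ is inner.
\end{proof}

\begin{lma}\label{local}
There is an absolute $d_0>0$ such that any two inner functions at distance $d\le d_0$ are joined in $\In$ by a path of diameter at most $Cd$.
\end{lma}

\begin{proof}
Let $\|I-J\|_\infty=d$, and put $f=(I+J)/2\in\F$, $e=(I-J)/2$ and $\Theta=I_f$. Since $f^2-e^2=IJ$, on $\partial\D$ one has
$$\log|f|=-\tfrac12\Re\Log(1-e^2/f^2).$$
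Here $e^2/f^2\in\ov\Theta^2\Hi$ has norm at most $d^2$, so $\|\log|f|\|_\Theta\le Cd^2$ by (\ref{repart}). By Lemma \ref{newton} there is an inner function within $d/2+Cd^2\le2d/3$ of both $I$ and $J$. Repeating this, one defines inner functions $I_t$ for dyadic $t\in[0,1]$ such that neighbors of generation $n$ are at distance at most $(2/3)^nd$. This map is uniformly continuous, and it extends to $[0,1]$ because $\In$ is closed.
\end{proof}

\section{Proof of Theorem \ref{main}: the global part.}

\noindent Along a path in $\F$ the function $\log|f_t|$ need not be small, but one may subtract from it the real part of any function in $\Hi$. So the quantity to be made small is
$$[v]_I=\inf\{\|v-\Re h\|_I\,:\,h\in\Hi\}.$$
The next result does this. A trigonometric polynomial is regarded as a Laurent polynomial, so it can be evaluated at an invertible element of $\Hi$.

\begin{prop}\label{clock}
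Let $I$ be inner and $\kappa_1,\dots,\kappa_\ell\in\ov I^n\Hi$. For all small $\eps>0$ there is an invertible $w_\eps\in\Hi$, with $|\log|w_\eps||\le C\eps$ on $\D$, such that for every trigonometric polynomial $0\le p\le1$ of degree at most $d$:
\begin{enumerate}[\bf (i)]
\item $\|p(w_\eps)-\sigma\|_{\A_I}\le C(d)\eps$ for some real $\sigma\in\A_I$;
\item $[\Re(p(w_\eps)\kappa_j)]_I\le C\int p\,dm+C(d)\eps$ for $j=1,\dots,\ell$.
\end{enumerate}
The constants may depend on $I$ and the $\kappa_j$, but not on $p$ or $\eps$, and $C$ does not depend on $d$.
\end{prop}

\noindent From now on $G\in H^1_0$ and $g=\Re G$. Harmonic functions are identified with their boundary values, and $\|\cdot\|_1$ is the norm of $L^1(m)$. Three short lemmas are needed.

\begin{lma}\label{functional}
Let $\Xi$ be inner. Let $L$ be a real linear functional on $H^1_0$ with $|L(G)|\le\eta\|G\|_1$ for $G\in H^1_0$ and $|L(G)|\le\eta\|g\|_1$ for $G\in\Xi H^1_0$. Then $L(G)=\Im\int(\kappa+i\beta)G\,dm$, where $\beta\in L^\infty$ is real, $\kappa\in\ov\Xi\Hi$ and $\|\kappa\|_\infty\le2\eta$.
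\end{lma}

\begin{proof}
By the Hahn-Banach theorem, $L(G)=\int\beta g\,dm$ on $\Xi H^1_0$ for a real $\beta$ with $\|\beta\|_\infty\le\eta$. On $H^1_0$ the difference of the two sides equals $\Im\int\kappa G\,dm$ with $\|\kappa\|_\infty\le2\eta$, and $\kappa$ annihilates $\Xi H^1_0$.
\end{proof}

\begin{lma}\label{cov}
If $\Xi$ is inner and $u\in\ov\Xi\Hi$, then on $\D$
$$|\Po[u\Xi]-\Po[u]\Xi|\le\dist(u,\Hi)(1-|\Xi|^2).$$
\end{lma}

\begin{proof}
Fix $z\in\D$, $h\in\Hi$ and put $\lambda=\Xi(z)$. The functions $u(\Xi-\lambda)$ and $(u-h)(\Xi-\lambda)(1-\ov\lambda\Xi)$ differ by an element of $\Hi$ which vanishes at $z$. The second one has modulus $|u-h||\Xi-\lambda|^2$ on $\partial\D$, and $\Po[|\Xi-\lambda|^2](z)=1-|\lambda|^2$.
\end{proof}

\begin{lma}\label{expo}
Let $\|v\|_I\le\eps\le\eps_0$ and $w=e^{v+i\tilde v}$. There are $\psi\in\Hi$ and an inner function $\Xi$ such that, with absolute constants,
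$$\Xi\ov\psi\in\Hi,\qquad\|\psi-w\|_\infty+\|\ov\psi-1/w\|_\infty\le C\eps,\qquad\|\ov\Xi\|_{\A_I}\le C.$$
\end{lma}

\begin{proof}
By Lemma \ref{newton} there is $a\in\Hi$ with $\|a\|_\infty\le4\eps$ such that $I_1=(I+a)w$ is inner. By Lemma \ref{key} there is a real $\beta$ with $\|\beta\|_\infty\le C\eps$ and $\ov Iaw-I\beta\in\Hi$. In particular $I^2\beta\in\Hi$. Put
$$\psi=I_1\ov I-I\beta=w+(\ov Iaw-I\beta),\qquad\Xi=I^3I_1.$$
Then $\Xi\ov\psi=I^4-I_1I^2\beta\in\Hi$. The estimates for $\psi$ hold because $|w|=1+O(\eps)$. The last one follows from (\ref{inverse}), since $\|I^4-\Xi/w\|_\infty=\|a\|_\infty$.
\end{proof}

\noindent One more computation will be used twice. If $\Xi$ is inner and $G=\Xi H$ with $H\in H^1_0$, then on $\D$
\begin{equation}\label{V}
 V:=2\Po[\ov\Xi g]=H+\ov{\Xi^2H},\qquad|V|\ge(1-|\Xi|^2)|H|,\qquad|V|\ge|g|.
\end{equation}
The last inequality holds because $\Re(\Xi V)=(1+|\Xi|^2)g$.

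\begin{proof}[Proof of Proposition \ref{clock}]
The argument of $w_\eps$ will be close to $\eps N$, where $N$ counts the oscillations of the conjugate functions of the $\Re\kappa_j$.

\medskip

\noindent\emph{Step 1. A Carleson measure.} We find a positive Carleson measure $\nu$, real measures $\mu_j$ with $|\mu_j|\le\nu$, real $\beta_j\in L^\infty$, and an inner multiple $\Xi_0$ of $I^n$ with $\ov\Xi_0\in\A_I$, such that
\begin{align}
 \Im\int\kappa_jG\,dm&=\int\beta_jg\,dm+\int g\,d\mu_j,&&G\in H^1_0,\label{rep}\\
 \int|g|\,d\nu&\le C\|g\|_1,&&G\in\Xi_0H^1_0.\label{emb}
\end{align}
Formulas like (\ref{rep}) are classical (\cite{Ca2}; see \cite{Var} for the use of Brownian motion). The new point is (\ref{emb}), which involves only the real part of $G$.

It suffices to treat one function $\kappa$, and then add the measures and multiply the inner functions. Let $v=\Re\kappa$ and $\phi=\tilde v$. By (\ref{repart}) and scaling, one may assume that $\|v\|_I\le\delta$, a small absolute constant. For $G\in H^1_0\cap H^2$,
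\begin{equation}\label{conj}
 \Im\int\kappa G\,dm=\int\big(\Im\kappa-\widetilde{\Re\kappa}\big)g\,dm.
\end{equation}

Let $B_t$ be Brownian motion started at $0$, and $T$ its exit time from $\D$. Put $T_0=0$. Let $T_{s+1}$ be the first time $t\in(T_s,T)$ with $|\phi(B_t)-\phi(B_{T_s})|=\pi$, or $T$ if there is none. Let $E_s=\{T_s<T\}$. The functions $\phi$ and $v$ have the same variance with respect to any harmonic measure. So, by Doob's inequality, the conditional probability of $E_{s+1}$ at time $T_s$ is at most $\delta^2/\pi^2\le1/2$. Define $\nu$ by
$$\int F\,d\nu=\pi\sum_{s\ge1}\E\left[1_{E_s}F(B_{T_s})\right].$$
For a polynomial $F$,
$$\int|F|^2d\nu\le2\pi\sum_{s\ge1}\E\left[1_{E_s\setminus E_{s+1}}|F(B_{T_s})|^2\right]\le2\pi\,\E\sup_{t<T}|F(B_t)|^2\le8\pi\|F\|_2^2.$$
So $\nu$ is a Carleson measure. Now $\phi(B_T)$ differs by at most $\pi$ from $\sum_{s\ge1}1_{E_s}\Delta_s$, where $\Delta_s=\pm\pi$ is known at time $T_s$. For a polynomial $G$, multiply by $g(B_T)$, take expectations and use optional stopping. By (\ref{conj}) this gives (\ref{rep}), which extends to $H^1_0$ by continuity.

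Take $\psi$ and $\Xi$ from Lemma \ref{expo}, and let $G=\Xi H$. Consider $V$ as in (\ref{V}) and
$$V_1=2\Po[\psi\ov\Xi g]=\psi H+\ov{\Po[\ov\psi\Xi]\,\Xi H}.$$
Lemma \ref{cov} gives $|V_1-\psi V|\le C\delta(1-|\Xi|^2)|H|$. Hence
$$|V_1-e^{i\phi}V|\le C\delta|V|\quad\text{on }\D.$$
The vectors $Z_s=(V,V_1)(B_{T_s})$ form a martingale in $\C^2$, and $\E|Z_s|\le C\|g\|_1$. On $E_{s+1}$ the values of $e^{i\phi}$ at times $T_s$ and $T_{s+1}$ are opposite. So, for small $\delta$, one has $|\langle Z_{s+1},Z_s\rangle|\le\frac12|Z_{s+1}||Z_s|$ there. Put $e_s=Z_s/|Z_s|$, or $e_s=0$ if $Z_s=0$. Then
$$\E|Z_{s+1}|-\E|Z_s|=\E\left[|Z_{s+1}|-\Re\langle Z_{s+1},e_s\rangle\right]\ge\tfrac12\E\left[1_{E_{s+1}}|Z_{s+1}|\right].$$
Summing in $s$ and using $|g|\le|V|$, one obtains (\ref{emb}) with $\Xi_0=I^n\Xi$.

\medskip

\noindent\emph{Step 2. Smoothing.} Let $\omega(z)=\frac1\pi\int|\varphi_\zeta'(z)|^2d\nu(\zeta)$, and define $\omega_j$ from $\mu_j$ in the same way. Then $|\omega_j|\le\omega$, and $\int g\,d\mu_j=\int g\,\omega_j\,dA$ by the mean value property. We claim that for every real $u\in L^1(m)$, extended harmonically,
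\begin{equation}\label{smooth}
 \int|u|\,\omega\,dA\le2\int|u|\,d\nu+C\|u\|_1.
\end{equation}
Let $\lambda$ be the positive measure $\Delta|u|$, and let $M(r)$ be the mean of $|u|$ on $|z|=r$. By the gradient estimate for harmonic functions, there is an absolute $r_0>0$ with $M(r_0)\le|u(0)|+\frac1{2\pi}\int|u|\,dA$. For $r>r_0$, Jensen's formula gives
$$M(r)-M(r_0)=\frac1{2\pi}\int_{|z|<r}\log\frac r{\max(|z|,r_0)}\,d\lambda(z).$$
Integrating, $\frac1\pi\int|u|\,dA\le M(r_0)+C\int(1-|z|^2)^2d\lambda$. Combine the two estimates and apply them to $u\circ\varphi_\zeta$ to get
$$\frac1\pi\int|u||\varphi_\zeta'|^2dA\le2|u(\zeta)|+C\int\Gamma(z,\zeta)^2d\lambda(z).$$
Since $\nu$ is a Carleson measure,
\begin{equation}\label{carl}
 \int\frac{1-|z|^2}{|1-\ov\zeta z|^2}\,d\nu(\zeta)\le C,\qquad z\in\D,
\end{equation}
and so $\int\Gamma(z,\zeta)^2d\nu(\zeta)\le C(1-|z|)$. As $\int(1-|z|)\,d\lambda\le C\|u\|_1$, (\ref{smooth}) follows. Consequently
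\begin{equation}\label{emb2}
 \int|G|\,\omega\,dA\le C\|G\|_1\ \text{ on }H^1_0,\qquad\int|g|\,\omega\,dA\le C\|g\|_1\ \text{ on }\Xi_0H^1_0.
\end{equation}

\medskip

\noindent\emph{Step 3. The functions $w_\eps$.} Put
$$N(z)=\int\frac{1-|\zeta|^2}{|1-\ov\zeta z|^2}\,d\nu(\zeta).$$
By (\ref{emb}), Lemma \ref{functional} applies to $G\mapsto\int g\,d\nu$ and $\Xi_0$. In view of (\ref{conj}) and (\ref{repart}), there are real $v,\beta\in L^\infty$ with $\|v\|_I<\infty$ such that $\int g\,d\nu=\int(\tilde v+\beta)g\,dm$ for $G\in H^1_0\cap H^2$. Take $G(\zeta)=2\ov z\zeta/(1-\ov z\zeta)$, for which
$$1+g(\zeta)=\frac{(1-|\zeta|^2)+|\zeta|^2(1-|z|^2)}{|1-\ov\zeta z|^2}.$$
By (\ref{carl}), $\tilde v-N$ is bounded on $\D$. So $w_\eps=e^{\eps(v+i\tilde v)}$ satisfies $|w_\eps-e^{i\eps N}|\le C\eps$.

Let now $\psi$ and $\Xi$ be given by Lemma \ref{expo} for $\eps v$, and put
$$\sigma=\hat p(0)+2\Re\sum_{s=1}^d\hat p(s)\psi^s,\qquad p_\eps=p(e^{i\eps N}).$$
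Then $\sigma$ is real and harmonic, $\Xi^d\sigma\in\Hi$ as a function on $\partial\D$, and
\begin{equation}\label{close}
 |\sigma-p(w_\eps)|+|\sigma-p_\eps|\le C(d)\eps\quad\text{on }\D.
\end{equation}
Since $\|\ov\Xi\|_{\A_I}\le C$, this proves \textbf{(i)}.

\medskip

\noindent\emph{Step 4. Averaging.} We claim that for all $G\in H^1_0$
\begin{equation}\label{average}
 \int p_\eps|g|\,\omega\,dA\le\eta\int|g|\,\omega\,dA+C(\eps)\|g\|_1,\qquad\eta=\hat p(0)+C(d)\eps.
\end{equation}
By (\ref{emb2}) one may assume that $G$ is a polynomial. Write $y=1-|z|^2$. Since $yN=\int(1-|\varphi_\zeta|^2)\,d\nu(\zeta)$, one has $\Delta(yN)=-4\pi\omega$. Also
$$|\nabla N(z)|\le2\int\frac{1-|\zeta|^2}{|1-\ov\zeta z|^3}\,d\nu(\zeta),$$
so (\ref{carl}) and the Cauchy-Schwarz inequality give
$$y|\nabla N|\le C,\qquad N\le C\log(e/y),\qquad y|\nabla N|^2\le C\omega.$$
The function $\Phi(x)=\int_0^x(p(e^{i\eps t})-\hat p(0))\,dt$ is periodic. It satisfies $|\Phi|\le2\pi/\eps$, $|\Phi'|\le1$ and $|\Phi''|\le d\eps$. For $F=y\Phi(N)$ one computes
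$$4\pi(p_\eps-\hat p(0))\,\omega=-\Delta F-4\big(\Phi(N)-N\Phi'(N)\big)+y\Phi''(N)|\nabla N|^2.$$
Multiply by $|g|$ and integrate over $\D$. The last term contributes at most $Cd\eps\int|g|\omega\,dA$, and the middle one at most $C(\eps)\|g\|_1$. Finally, $|F|\le C(\eps)y$ and $|\nabla F|\le C(\eps)$. Green's formula on $|z|<r$, with $r\to1$, gives
$$\Big|\int|g|\,\Delta F\,dA\Big|\le C(\eps)\Big(\int y\,d(\Delta|g|)+\|g\|_1\Big)\le C(\eps)\|g\|_1.$$
This proves (\ref{average}).

\medskip

\noindent\emph{Step 5. Proof of \textbf{(ii)}.} Fix $j$ and define $L_1$ by
\begin{equation}\label{split}
 \Im\int p(w_\eps)\kappa_jG\,dm=\int\beta_j\sigma g\,dm+\int p_\eps g\,\omega_j\,dA+L_1(G).
\end{equation}
Apply (\ref{rep}) to $p(w_\eps)G$. By (\ref{close}) and (\ref{emb2}), $|L_1(G)|\le C(d)\eps\|G\|_1$.

Next let $G=\Xi^dH$ with $H\in\Xi_0H^1_0$. The left side of (\ref{split}) vanishes, because $\kappa_j\Xi_0\in\Hi$. On $\partial\D$ the product $\sigma G$ belongs to $\Xi_0H^1_0$ and has real part $\sigma g$. Applying (\ref{rep}) to it gives $0=\int\beta_j\sigma g\,dm+\int\Po[\sigma g]\,\omega_j\,dA$. Therefore
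$$L_1(G)=\int\big(\Po[\sigma g]-p_\eps g\big)\,\omega_j\,dA.$$
Let $V=H+\ov{\Xi^{2d}H}$. By Lemma \ref{cov}, (\ref{close}) and (\ref{V}),
$$|\Po[\sigma g]-p_\eps g|\le|\Po[\sigma\Xi^d]-\sigma\Xi^d||H|+|\sigma-p_\eps||g|\le C(d)\eps|V|.$$
Now $\Re V$ and $\Im V$ are the real parts of $H(1+\Xi^{2d})$ and $-iH(1-\Xi^{2d})$, which lie in $\Xi_0H^1_0$, and $|V|=2|g|$ on $\partial\D$. So (\ref{emb2}) gives $|L_1(G)|\le C(d)\eps\|g\|_1$ on $\Xi^d\Xi_0H^1_0$.

By (\ref{average}) and the Hahn-Banach theorem in $L^1(\omega\,dA)\oplus L^1(m)$, there are real functions $\gamma$ on $\D$ and $\beta'\in L^\infty$, with $|\gamma|\le\eta$, such that
$$\int p_\eps g\,\omega_j\,dA=L_2(G)+\int\beta'g\,dm,\qquad L_2(G)=\int\gamma g\,\omega\,dA.$$
By (\ref{emb2}), $|L_2(G)|\le C\eta\|G\|_1$ on $H^1_0$ and $|L_2(G)|\le C\eta\|g\|_1$ on $\Xi_0H^1_0$.

Apply Lemma \ref{functional} to $L_1$ with $\Xi^d\Xi_0$, and to $L_2$ with $\Xi_0$, which does not depend on $d$. Since the annihilator of $H^1_0$ is $\Hi$, (\ref{split}) yields
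$$p(w_\eps)\kappa_j=h+i\beta''+\kappa'+\kappa'',$$
where $h\in\Hi$, $\beta''$ is real, $\|\kappa'\|_{\A_I}\le C(d)\eps$ and $\|\kappa''\|_{\A_I}\le C\eta$. Taking real parts and using (\ref{repart}) one gets \textbf{(ii)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local} the path components of $\In$ are open, so \textbf{(a)} and \textbf{(b)} are equivalent. Lemma \ref{adm} shows that \textbf{(b)} implies \textbf{(d)}.

Assume \textbf{(d)}. Then $I\asymp J$ by (\ref{douglas}). For $a\in\Hi$ one has $\Po[a\ov I^n]-a\ov I^n\to0$ as $|I(z)|\to1$. Hence $\Po[uu']-\Po[u]\Po[u']\to0$ for all $u,u'\in D_I$, and so $J-Ie^{\Po[k]}\to0$. Thus $k$ is admissible, and \textbf{(c)} follows from Lemma \ref{adm}.

It remains to show that \textbf{(c)} implies \textbf{(b)}. By Theorem \ref{thmF} there is a path $f_t$ in $\F$ with $f_0=I$ and $f_1=J$. Using Bernstein polynomials, one may assume that $f_t$ is a polynomial in $t$ with coefficients in $\Hi$. By Lemma \ref{adm}, $\ov I\in D_{f_t}$ for every $t$. By compactness, a partition of unity and polynomial approximation, there are an integer $n_0\ge1$ and an $\Hi$-valued polynomial $a_t$ with
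\begin{equation}\label{uniform}
 \|\ov I-a_t/f_t^{n_0}\|_{L^\infty}<1/2,\qquad0\le t\le1.
\end{equation}
Choose a convex complex neighborhood $O$ of $[0,1]$ on which $f_t\in\F$ and (\ref{uniform}) still holds. Choose closed rectangles $K,K'\subset O$ with $[0,1]\subset\operatorname{int}K$ and $K\subset\operatorname{int}K'$. For $t\in O$ one has $1/f_t\in D_I$, so $f_t$ is invertible in $\A_I$ by (\ref{inverse}). Hence $f_t=Ie^{k_t}$, where $k_t=\int_0^tf_s^{-1}\partial_sf_s\,ds$ is analytic on $O$ with values in $\A_I$. Note that $k_0=0$ and $\Re k_1=0$.

Let $\tau\in\Hi$ take values in $K$. One can substitute $\tau$ for $t$ in any analytic $\A_I$-valued function $u_t$ on $O$, by the formula
$$u_\tau=\frac1{2\pi i}\int_{\partial K'}u_t(t-\tau)^{-1}dt,\qquad\|u_\tau\|_{\A_I}\le C\sup_{t\in K'}\|u_t\|_{\A_I}.$$
On the maximal ideal space of $L^\infty$ this is pointwise substitution. Thus $f_\tau=Ie^{k_\tau}$, and $f_\tau\in\F$. If $\Theta$ is the inner factor of $f_\tau$, then (\ref{uniform}) gives $\|\Theta^{n_0}-Ih\|_\infty\le1/2$ with $h=a_\tau(\Theta/f_\tau)^{n_0}\in\Hi$. By (\ref{inverse}) and (\ref{repart}),
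\begin{equation}\label{compare}
 \|v\|_\Theta\le C_1\|v\|_I,\quad\text{with }C_1\text{ independent of }\tau\text{ and }v.
\end{equation}

Fix $\delta>0$. The function $(k_t-tk_1)/(t(1-t))$ is analytic on $O$. Approximate it on $K'$ by a polynomial, and then approximate the coefficients. This gives $n$ and $\kappa_1,\dots,\kappa_\ell\in\ov I^n\Hi$ such that, for every $\tau$ as above,
\begin{equation}\label{expand}
 k_\tau=\tau k_1+\sum_{j=1}^\ell\tau^j(1-\tau)\kappa_j+e_\tau,\qquad\|\Re e_\tau\|_I<\delta.
\end{equation}
Let $w_\eps$ be given by Proposition \ref{clock} for these $\kappa_j$.

For $0\le s\le1$ let $\chi_s$ be the indicator function of the arc $\{e^{i\theta}:0\le\theta\le2\pi s\}$, and let $p_s$ be its Fej\'er mean of order $d$. Then $0\le p_s\le1$, $p_0=0$, $p_1=1$, and the coefficients of $p_s$ are continuous in $s$. For $j\ge1$,
$$\int p_s^j(1-p_s)\,dm\le\|p_s-\chi_s\|_1,$$
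which tends to zero as $d\to\infty$, uniformly in $s$. Put $\tau_s=p_s(w_\eps)$. For fixed $d$ and small $\eps$, every $\tau_s$ takes values in $K$. Then $F_s=f_{\tau_s}$ is a path in $\F$ from $I$ to $J$. The function $v_s=\log|F_s|=\Re k_{\tau_s}$ is continuous in $s$ for the norm $\|\cdot\|_I$.

Since $k_1$ is purely imaginary, $\Re(\tau_sk_1)=\Re((\tau_s-\sigma)k_1)$ for every real $\sigma$. So (\ref{expand}) and the two parts of Proposition \ref{clock} give
$$[v_s]_I\le\delta+C\|p_s-\chi_s\|_1+C(d)\eps.$$
Choose first $d$ large and then $\eps$ small, so that $[v_s]_I<2\delta$ for all $s$. As $v_0=v_1=0$, a partition of unity provides a continuous family $h_s\in\Hi$ with $h_0=h_1=0$ and $\|v_s-\Re h_s\|_I<2\delta$.

The path $F_se^{-h_s}$ joins $I$ to $J$. If $\delta$ is small, (\ref{compare}) and Lemma \ref{newton} show that each of its points is within $10C_1\delta$ of an inner function. Since $C_1$ does not depend on $\delta$, one obtains finitely many inner functions, the first equal to $I$ and the last to $J$, with consecutive distances less than $d_0$. Lemma \ref{local} joins them by a path in $\In$.
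\end{proof}

\section{Proof of the corollaries.}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\|I-J\|_\infty<2$, the spectrum of $J\ov I$ in $L^\infty$ is a compact subset of $\partial\D\setminus\{-1\}$. Its complement is connected, so it is also the spectrum in the closed subalgebra $D_I$. Hence $J\ov I=e^k$ with $k\in D_I$, and $\ov J=\ov Ie^{-k}\in D_I$. By symmetry $D_I=D_J$, and Theorem \ref{main} gives \textbf{(a)}.

For \textbf{(b)}, note that $I\asymp zI$. So one has to decide when $z$ has a bounded logarithm on some set $\{|I|>r\}$. If $\sup|I|<r$ on a radius, this set omits the radius and a neighborhood of $0$, and the logarithm exists. If there is no such radius for any $r<1$, then $\limsup_{t\to1}|I(t\xi)|=1$ for every $\xi\in\partial\D$. In particular $I$ is a Blaschke product. By a theorem of Berman \cite{Ber}, for such a function every component of every set $\{|I|<r\}$, $r<1$, is relatively compact in $\D$. So for $r$ arbitrarily close to $1$ there is a Jordan curve around the origin on which $|I|=r$, and no logarithm exists.
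\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We first check the description of extremal solutions given in the Introduction, which is known (compare \cite[Lecture VIII]{Nik}). Let $J$ be inner and consider (\ref{NP}) with $w_n=J(z_n)$. The problem is scaled exactly when the open convex set
$$\mathcal H=\{h\in\Hi\,:\,\|J-\Pi h\|_\infty<1\}\subset\F$$
is nonempty. Assume this, and let $z_0$ be any point of $\D$ other than a node. By Nevanlinna's parametrization, the values of the solutions at $z_0$ fill a closed disc, and $J$ is extremal if and only if $J(z_0)$ is on its boundary. By convexity, the interior of the disc is the set of values of the solutions of norm less than one. So $J$ is extremal if and only if no $h\in\mathcal H$ has a zero outside the nodes.

If $h\in\mathcal H$ is not invertible, then $h-h(z_0)\in\mathcal H$ for a suitable $z_0$, and $J$ is not extremal. If some $h\in\mathcal H$ is invertible, then all are, by Lemma \ref{adm}\textbf{(ii)}, and $J$ is extremal. Thus $J$ is an extremal solution of a scaled problem if and only if $\mathcal H$ contains an invertible function.

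It follows that, if $J$ descends from $\Pi$, then $\Pi$ is joined in $\F$ to $hJ$ for some invertible $h$. Conversely, given such a path, the inner factors $\Pi_j$ at the points of a fine partition satisfy $\|\Pi_{j+1}-\Pi_jh_j\|_\infty<1$ with $h_j$ invertible. These inequalities persist if the intermediate $\Pi_j$ are replaced by nearby Frostman shifts, which can be taken to be Blaschke products with simple zeros. So $J$ descends from $\Pi$ if and only if some $hJ$ is in the component of $\F$ containing $\Pi$, and Theorem \ref{thmF} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} R. Berman, The level sets of the moduli of functions of bounded characteristic, \emph{Trans. Amer. Math. Soc.} 281 (1984), 725--744.

\bibitem{BL} M. Bownik and I. Londner, On syndetic Riesz sequences, \emph{Israel J. Math.} 233 (2019), 113--131.

\bibitem{Ca1} L. Carleson, Interpolations by bounded analytic functions and the corona problem, \emph{Ann. of Math.} 76 (1962), 547--559.

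\bibitem{Ca2} L. Carleson, Two remarks on $H^1$ and BMO, \emph{Adv. Math.} 22 (1976), 269--277.

\bibitem{Dya} K. M. Dyakonov, Interpolating by functions from model subspaces in $H^1$, arXiv:1802.06433.

\bibitem{Ear} J. P. Earl, On the interpolation of bounded sequences by bounded functions, \emph{J. London Math. Soc.} (2) 2 (1970), 544--548.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{Gro} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Her} D. A. Herrero, Inner functions under uniform topology, \emph{Pacific J. Math.} 51 (1974), 167--175.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison-Singer problem, \emph{Ann. of Math.} 182 (2015), 327--350.

\bibitem{MN} N. Monreal Gal\'an and A. Nicolau, Extremal solutions of Nevanlinna-Pick problems and certain classes of inner functions, arXiv:1405.3578.

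\bibitem{Ne1} V. Nestoridis, Inner functions: invariant connected components, \emph{Pacific J. Math.} 83 (1979), 473--480.

\bibitem{Ne2} V. Nestoridis, Inner functions: noninvariant connected components, \emph{Pacific J. Math.} 87 (1980), 199--209.

\bibitem{Nev} R. Nevanlinna, \"Uber beschr\"ankte analytische Funktionen, \emph{Ann. Acad. Sci. Fenn. Ser. A} 32 (1929), no. 7.

\bibitem{NS} A. Nicolau and D. Su\'arez, Paths of inner-related functions, \emph{J. Funct. Anal.} 262 (2012), 3749--3774.

\bibitem{Nik} N. K. Nikolskii, \emph{Treatise on the Shift Operator}, Springer, 1986.

\bibitem{Str} A. Stray, Interpolating sequences and the Nevanlinna Pick problem, \emph{Publ. Mat.} 35 (1991), 507--516.

\bibitem{Var} N. Th. Varopoulos, A probabilistic proof of the Garnett-Jones theorem on BMO, \emph{Pacific J. Math.} 90 (1980), 201--221.

\bibitem{Why} K. Whyte, Amenability, bilipschitz equivalence, and the von Neumann conjecture, \emph{Duke Math. J.} 99 (1999), 93--112.

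\bibitem{XH} Y. Xin and B. Hou, A note on connectedness of Blaschke products, arXiv:2302.00830.

\end{thebibliography}

\end{document}
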